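\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Neural ODEs learn what energy-based models can express:\\ an oracle inequality for maximum likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
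\maketitle

\begin{abstract}
A neural ordinary differential equation (ODE) describes a density indirectly, through a velocity field. The standard velocity fields are built from integrals of the density, and so they can be complicated even when the density is simple. We prove that this indirection costs almost no parameters. Every density proportional to $\int e^{-U(x,\xi)}d\xi$, where $U$ is a ReLU network and $\xi$ is a latent variable, is generated to accuracy $\eps$ by a neural ODE in the $x$ variables alone. Its size is an absolute constant times the size of $U$, plus an explicit overhead that is logarithmic in $1/\eps$ and polynomial in the dimensions. As a result, a single penalized maximum likelihood neural ODE with finite-precision weights satisfies an oracle inequality against all such models, with no assumption on the true density. It adaptively attains the minimax rate, with no logarithmic factor, over hierarchical composition classes and smooth Markov random fields with hidden nodes. It learns Barron log-densities with sample size nearly linear in the dimension. The theory extends to $\R^d$ with a Gaussian reference.

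The proof constructs a transport that contains no integrals. Rapid oscillation in time computes the flux of a Moser-type flow, and rapid oscillation in space integrates out the latent variables.
\end{abstract}

\tableofcontents

\section{Introduction}

Continuous normalizing flows \cite{CRBD18,GCBSD19} model a distribution on a domain $D\subseteq\R^d$ by means of the initial value problem
\begin{equation}\label{eq:ode}
\frac{d}{dt}X^f(x,t)=f(X^f(x,t),t),\qquad X^f(x,0)=x,\qquad t\in[0,1].
\end{equation}
The model density $p_f$ is the pullback of a reference density under $T^f=X^f(\cdot,1)$. One speaks of a \emph{neural ODE} if $f$ is a neural network. Such a model supplies both a sampler and a normalized density, so it can be fitted by maximum likelihood to independent observations $Z_1,\dots,Z_n$ from an unknown density $p_0$.

Marzouk, Ren, Wang and Zech \cite{MRWZ24} began the statistical study of this procedure. For $C^k$ densities bounded below on the unit cube, they bounded the squared Hellinger risk by $n^{-2(k-1)/(2(k-1)+d+1)}\log n$. This misses the minimax rate $n^{-2k/(2k+d)}$ by one derivative and one dimension, and \cite{MRZ25} asks whether the gap can be closed. But even the minimax rate is useless for large $d$, and kernel estimators already attain it. The reason to use a neural network is to exploit structure that is not known in advance, such as sparse interactions, composition, or latent variables. The larger question is whether neural ODEs can do that.

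There is a specific obstacle. Structural assumptions concern the density, whereas the network represents a velocity field. The Knothe--Rosenblatt, Moser and probability flow fields all involve integrals of the density, and integration destroys structure. For example, integrating out one variable of a pairwise Markov random field couples all of its neighbors. It is therefore not evident that a density with a short description is generated by any velocity field with a short description. We prove that it is, whenever the description is a neural energy function.

\subsection{Results and contributions}

For a bounded function $U$ on $[0,1]^{d+m}$, where $m\ge0$, define the \emph{energy-based model}
\begin{equation}\label{eq:ebm}
p_U(x)\ \propto\ \int_{[0,1]^m}e^{-U(x,\xi)}\,d\xi,\qquad x\in[0,1]^d .
\end{equation}
For $m=0$ this is a Gibbs density. For $m\ge1$ it includes mixtures, random fields with hidden nodes, and decoder models such as $U=\|x-\Gamma(\xi)\|_1/s$.

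Section~\ref{sec:main} states the two main results. Let $U$ be a ReLU network of size $S$ and depth $L$, with $b$-bit weights and $|U|\le A$. Theorem~\ref{thm:rep} gives a neural ODE of size
\[
O\big(S+d(m+1)\kappa\big),\qquad \kappa=Lb+A+\log(1/\eps),
\]
whose density is within $\eps$ of $p_U$ in R\'enyi divergence of order two. The implied constant is absolute, and the state space is not augmented. Theorem~\ref{thm:oracle} deduces that one maximum likelihood estimator $\hat p$, with a fixed size penalty and no tuning parameter, satisfies
\[
\E\,h^2(\hat p,p_0)\ \le\ \inf_{m,U}\Big\{2\,\KL(p_0,p_U)+C\,\frac{(S+d(m+1)\kappa)(b+\log\kappa)}{n}\Big\}
\]
for \emph{every} density $p_0$, where now $\eps=1/n$. An approximation theorem for ReLU networks, applied to the energy, thus becomes a convergence rate for neural ODEs. No regularity theory for transport maps is needed.

Section~\ref{sec:construction} contains the construction, which is the heart of the paper. We write the flux that carries $p_U$ to the uniform density as an integral over an auxiliary variable $y$. We do not compute this integral. Instead, we let $y$ run along a space-filling curve as time passes, so that the flow itself takes the average. The curve needs only logarithmically many neurons. Time dependence, which costs a dimension in \cite{MRWZ24}, is here what saves parameters. Latent variables need a second idea, since they also put an integral in the denominator of the velocity. We encode them in the fine digits of $x_1$, and show that a very slow drift creates or erases this fine structure while leaving the coarse mass distribution in place.

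Section~\ref{sec:rates} derives rates. The estimator is adaptively minimax, up to constants, over the composition classes of \cite{SH20} (Theorem~\ref{thm:comp}). These include Markov random fields with $\beta$-smooth potentials on cliques of size $s$, for which the rate is $n^{-2\beta/(2\beta+s)}$ whatever the graph and whichever nodes are hidden. The $C^k$ class of \cite{MRWZ24} is the case with no structure. The upper bound also covers densities that vanish. For Barron energies the risk is of order $\sqrt{d/n}$ up to logarithms (Theorem~\ref{thm:barron}). Section~\ref{sec:Rd} treats $\R^d$ with a Gaussian reference.

These results concern parameter counts and sample sizes, not running time. Our estimator also differs from that of \cite{MRWZ24}: it has finite-precision weights and no constraint on derivatives, in place of real weights and a $W^{2,\infty}$ constraint. Section~\ref{sec:discussion} returns to both points.

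\subsection{Related work}

We adopt from \cite{MRWZ24} the likelihood objective, the ReLU$^2$ activation and the boundary cutoff. The recent survey \cite{MM26} reports the rate of \cite{MRWZ24} for this problem. Further approximation theory is developed in \cite{MRZ25}. Minimax rates under isotropic smoothness are known for triangular maps \cite{WM22} and, up to small losses, for diffusion models \cite{OAS23} and flow matching \cite{KT25}. One-step flow models for data near a low-dimensional surface are studied in \cite{Ya26}.

The closest statistical results concern diffusion models, where the same obstacle appears. Kwon, Kim, Ohn and Chae \cite{KKOC25} treat factorizable densities with a weight-sharing architecture that carries out the integration. Fan, Gu and Li \cite{FGL25} treat them with ordinary networks, through a decomposition of the score adapted to that model. Cole and Lu \cite{CL24} obtain a dimension-free exponent for Barron log-densities relative to the Gaussian, and ask whether the prefactors can be made polynomial in $d$. Theorem~\ref{thm:rep} applies to an arbitrary network energy, allows latent variables, and loses only an absolute factor in the leading term. Rates under compositional structure are known for other kinds of estimators \cite{BB14,SH20,BS24,KC23,DFGM25}, as are guarantees for energy-based models with Barron energies \cite{DBVB21}. What is new in Section~\ref{sec:rates} is that a single likelihood-trained flow attains such rates.

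Several ingredients of the construction have precedents. Dividing a flux by a linearly interpolated density is the method of Moser and Dacorogna \cite{DM90}. Replacing an average of vector fields by rapid switching is the chattering principle of control theory. It is applied to neural ODEs in \cite{EGBO22,GR26}, where each switch carries its own parameters; here a small fixed network generates the whole schedule. Space-filling curves made of sawtooth networks appear in \cite{BT18,PMB20}, where they approximate distributions in Wasserstein distance. Velocities inversely proportional to a density are used for ergodic sampling in \cite{NBW21}, and Section~\ref{sec:space} is a corrector argument of the kind used to homogenize transport equations \cite{HX92}. The risk bound for countable models goes back to Barron and Cover \cite{BC91}; see also \cite{Zh06}.

\section{Neural ODEs and energy-based models}\label{sec:main}

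\subsection{Notation}

Let $D=[0,1]^d$, $\Omega=D\times[0,1]$ and $\chi(s)=s(1-s)$. The norm $\|g\|_{W^{k,\infty}}$ is the largest supremum norm of a partial derivative of order at most $k$. Lipschitz and H\"older constants refer to the $\ell^\infty$ distance. We write $u=ve^{\pm\eps}$ if $|\log(u/v)|\le\eps$ everywhere. For densities $p$ and $q$,
\[
h^2(p,q)=\int(\sqrt p-\sqrt q)^2,\qquad \KL(p,q)=\int p\log\frac pq,\qquad R_2(p,q)=\log\int\frac{p^2}{q}.
\]
In Sections~\ref{sec:main} and~\ref{sec:construction}, $C$ denotes an absolute constant that may change from line to line.

\subsection{Density estimation via neural ODEs}

\subsubsection{Admissible velocity fields}

We call $f:\Omega\to\R^d$ \emph{admissible} if
\begin{equation}\label{eq:ansatz}
f_j(x,t)=\chi(x_j)F_j(x,t),\qquad j=1,\dots,d,
\end{equation}
where $F$ and $\nabla_xF$ are continuous. Such a field is tangent to the faces of $D$, so by standard ODE theory its flow maps are $C^1$ diffeomorphisms of $D$ (cf.\ \cite[Section~2]{MRWZ24}). For any function $q$ we put $(T^f)^\sharp q=(q\circ T^f)\det\nabla T^f$. The reference density is uniform, so that
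\[
p_f=(T^f)^\sharp 1=\det\nabla T^f .
\]

\subsubsection{Networks}

\begin{definition}
A \emph{network} with activation $\sigma$ is a finite directed acyclic graph whose nodes are inputs or units. Each unit forms an affine function of its predecessors and applies either $\sigma$ or the identity. The last units are the outputs. The \emph{size} $S$ is the number of nodes plus the number of edges. The \emph{depth} $L$ is the largest number of units on a path. The network has \emph{precision} $b\in\mathbb N$ if $S\le2^b$ and each weight and bias is a ratio of integers of modulus at most $2^b$. We speak of a ReLU network if $\sigma(z)=z_+$, and of a ReLU$^2$ network if $\sigma(z)=z_+^2$.
\end{definition}

Edges may skip layers. A strictly layered network can simulate such a network with size $O(SL)$.

Let $\len(f)$ be the least value of $Sb$ over all ReLU$^2$ networks $F$ satisfying \eqref{eq:ansatz}, with the convention $\len(0)=1$. Up to a constant, this is the number of bits used to store the network.

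\subsubsection{Maximum likelihood objective}

Throughout the paper, the estimator is $\hat p=p_{\hat f}$, where
\begin{equation}\label{eq:mle}
\hat f\in\argmax_{f:\ \len(f)\le n}\Big\{\sum_{i=1}^n\log p_f(Z_i)-10\,\len(f)\Big\}.
\end{equation}
The maximum is over a finite nonempty set. Ties are broken in a fixed order.

\subsection{Main results}

\begin{theorem}[Energy-based models are neural ODEs]\label{thm:rep}
Let $d\ge1$, $m\ge0$ and $0<\eps\le1/2$. Let $U$ be a ReLU network of size $S$, depth $L$ and precision $b$, with $|U|\le A$ on $[0,1]^{d+m}$. Put $\kappa=Lb+A+\log(1/\eps)$. There is a ReLU$^2$ network $F:\R^{d+1}\to\R^d$ with
\[
\text{size}\ \le\ C\big(S+d(m+1)\kappa\big),\qquad \text{precision}\ \le\ C(b+\log\kappa),
\]
such that the field \eqref{eq:ansatz} satisfies $R_2(p_U,p_f)\le\eps$. If $m=0$, then moreover $p_f=p_Ue^{\pm\eps}$ on $D$.
\end{theorem}

\begin{theorem}[Oracle inequality]\label{thm:oracle}
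Let $p_0$ be any probability density on $D$, and let $n\ge2$. For all $m$ and $U$ as in Theorem~\ref{thm:rep}, with $\kappa=Lb+A+\log n$,
\begin{equation}\label{eq:oracle}
\E\,h^2(\hat p,p_0)\le 2\,\KL(p_0,p_U)+C\,\frac{\big(S+d(m+1)\kappa\big)(b+\log\kappa)}{n}.
\end{equation}
\end{theorem}

\begin{remark}[Energies with real weights]\label{rem:real}
Suppose that $U$ has real weights and biases of modulus at most $B$, where $B\ge1$. On the cube, its units of depth $l$ are bounded by $(SB)^l$. By induction on the depth, rounding all parameters toward zero to multiples of $2^{-k}$ changes $U$ by at most $L2^{-k}(SB)^L$. It changes $\log p_U$ by at most twice as much. Hence \eqref{eq:oracle} holds for $U$ with $b=C(L\log(SB)+\log n)$. The leading term $Sb$ then has the form of the usual metric entropy bound for the class of energies itself \cite{SH20}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:oracle}}

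We assume Theorem~\ref{thm:rep}, which is proved in Section~\ref{sec:construction}. We may also assume $\KL(p_0,p_U)<\infty$. Since $p_U$ and each $p_f$ are bounded above and below, all expectations below are then finite.

\textbf{Step 1: Counting.} A network of size $S$ and precision $b$ is specified by its number of units, the type and bias of each unit, and the endpoints and weight of each edge. These are at most $S$ items, each with at most $2^{4b+2}\le2^{6b}$ possible values. Since $2^6e^{-5}<1/2$,
\begin{equation}\label{eq:kraft}
\sum_fe^{-5\len(f)}\le e^{-5}+\sum_{S\ge2,\,b\ge1}2^{-Sb}\le1 .
\end{equation}

\textbf{Step 2: Risk over a countable class.} Let $\alpha_f=\int\sqrt{p_0p_f}$ and
\[
M_f=e^{-5\len(f)}\alpha_f^{-n}\prod_{i=1}^n\sqrt{p_f(Z_i)/p_0(Z_i)} .
\]
Then $\E M_f=e^{-5\len(f)}$, so Jensen's inequality and \eqref{eq:kraft} give $\E\log M_{\hat f}\le0$. Using $h^2(p_f,p_0)=2(1-\alpha_f)\le-2\log\alpha_f$ and then \eqref{eq:mle}, we obtain
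\begin{equation}\label{eq:bc}
\E\,h^2(\hat p,p_0)\le\frac1n\E\Big[\sum_i\log\frac{p_0}{\hat p}(Z_i)+10\,\len(\hat f)\Big]\le\KL(p_0,p_f)+\frac{10\,\len(f)}n
\end{equation}
whenever $\len(f)\le n$. The final bound also holds when $\len(f)>n$, because $h^2\le2$.

\textbf{Step 3: Comparison with $p_U$.} Take $f$ from Theorem~\ref{thm:rep} with $\eps=1/n$. By Jensen's inequality,
\[
\KL(p_0,p_f)=2\,\KL(p_0,p_U)+\int p_0\log\frac{p_U^2}{p_0p_f}\le2\,\KL(p_0,p_U)+R_2(p_U,p_f).
\]
Inserting this into \eqref{eq:bc} proves the theorem.\hfill\qedsymbol

\begin{remark}[Unpenalized likelihood]
The penalty serves only for adaptation. The same proof applies to the plain maximum likelihood estimator over $\{\len(f)\le N\}$, and gives \eqref{eq:bc} for $f$ in that class with $N$ in place of $\len(f)$.
\end{remark}

\section{Construction of the velocity field}\label{sec:construction}

\subsection{Approximate solutions of the continuity equation}

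Our fields can have very large derivatives, so we cannot compare trajectories by Gr\"onwall's inequality. We use the following form of Liouville's formula instead. It needs no stability of the flow.

\begin{lemma}\label{lem:res}
Let $f$ be admissible and $q\in C^1(\Omega)$. Write $q_t=q(\cdot,t)$, and define the residual $r=\partial_tq+\dv(qf)$. Then $\|(T^f)^\sharp q_1-q_0\|_{L^1(D)}\le\|r\|_{L^1(\Omega)}$. If $q>0$, then
\[
\log\frac{(T^f)^\sharp q_1(x)}{q_0(x)}=\int_0^1\frac rq\big(X^f(x,t),t\big)\,dt,\qquad x\in D.
\]
\end{lemma}

\begin{proof}
The Jacobian $J=\det\nabla_xX^f$ satisfies $\partial_tJ=J\,(\dv f)(X^f,t)$. Hence $\partial_t[q(X^f,t)J]=r(X^f,t)J$. For the first claim, integrate in $t$, take absolute values, and change variables in $x$. For the second, divide by $q(X^f,t)J$ before integrating in $t$.
\end{proof}

\subsection{Equidistributed curves}

ReLU$^2$ networks do exact arithmetic, because
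\[
z^2=z_+^2+(-z)_+^2,\qquad zz'=\tfrac14\big((z+z')^2-(z-z')^2\big),\qquad z_+^3=z\cdot z_+^2 .
\]
Call a network \emph{elementary} if its weights and biases lie in a fixed finite set of rationals, taken large enough for the constructions below. Sums, products and $z_+^3$ are computed by elementary networks of size $O(1)$. Size $O(k)$ suffices for the power $z^{2^k}$, by repeated squaring, and for any constant with $k$ binary digits, by Horner's scheme.

To imitate ReLU networks, we use the convolution of $z_+$ with the triangular probability density on $[-\delta,\delta]$:
\begin{equation}\label{eq:sigma}
\sigma_\delta(z)=\frac{(z+\delta)_+^3-2z_+^3+(z-\delta)_+^3}{6\delta^2}.
\end{equation}
This function is convex and equals $z_+$ for $|z|\ge\delta$. It satisfies $0\le\sigma_\delta(z)-z_+\le\delta$, and $|\sigma_\delta^{(j)}|\le\delta^{1-j}$ for $j=1,2,3$. The next lemma is proved in Appendix~\ref{app:smooth}.

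\begin{lemma}\label{lem:smooth}
Let $U$ be a ReLU network of size $S$ and depth $L$. Suppose that at each unit the moduli of the incoming weights sum to at most $R$, where $R\ge1$. Let $U_\delta$ be obtained by replacing $z_+$ with $\sigma_\delta$, where $\delta=2^{-k}$. Then $|U_\delta-U|\le\delta(2R)^L$, and the partial derivatives of $U_\delta$ of order $j=1,2,3$ are bounded by $\delta^{1-j}(2R)^{jL}$. Moreover, $U_\delta$ is a ReLU$^2$ network of size at most $C(S+k)$, whose parameters are elementary or are parameters of $U$.
\end{lemma}

\begin{definition}
A continuous curve $y:[0,1]\to[0,1]^k$ is \emph{$\eta$-equidistributed} if
\[
\Big|\int_0^t\psi(s,y(s))\,ds\Big|\le\eta\,\Lip(\psi),\qquad 0\le t\le1,
\]
for every Lipschitz function $\psi$ on $[0,1]\times[0,1]^k$ such that $\int\psi(s,y)\,dy=0$ for all $s$.
\end{definition}

\begin{lemma}\label{lem:curve}
For $k\ge1$ and $0<\eta\le1/2$, there is an $\eta$-equidistributed curve $y$ in $[0,1]^k$ with $\|y\|_{W^{3,\infty}}\le\eta^{-Ck}$ that is computed by an elementary ReLU$^2$ network of size at most $Ck\log(1/\eta)$.
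\end{lemma}

\begin{proof}
Let $\tau(s)=2s-4(s-\frac12)_+$ be the tent map, and let $M=2^j$ be the least power of two with $M\ge3/\eta$. Put $y^0_i=\tau^{\circ ij}$ for $i=1,\dots,k$. The iterate $\tau^{\circ j}$ maps each interval $I_l=[l/M,(l+1)/M]$ affinely onto $[0,1]$.

If $s$ is uniform on $I_l$, then $y_1^0(s)$ is uniform on $[0,1]$. Given the interval that contains $y_1^0(s)$, the next coordinate $y_2^0(s)=\tau^{\circ j}(y^0_1(s))$ is again uniform, and so on. Thus $y^0(s)$ falls with equal probability into each of the $M^k$ grid cubes of side $1/M$. Let $Y$ be uniform on the cube that contains $y^0(s)$. Then $\E\psi(l/M,Y)=0$, and $(l/M,Y)$ is within $1/M$ of $(s,y^0(s))$. Hence $|\int_{I_l}\psi(s,y^0(s))ds|\le\Lip(\psi)/M^2$. An incomplete interval contributes at most $\Lip(\psi)/M$, since $|\psi|\le\Lip(\psi)$. So $y^0$ is $(2/M)$-equidistributed.

Apply Lemma~\ref{lem:smooth} to $y^0$ with $R=6$, $L=2jk$ and $\delta=2^{-9jk}$. The smoothed tent map is concave, vanishes at $0$ and $1$, and lies below $\tau$. It therefore maps $[0,1]$ to itself, and the smoothed curve $y$ stays in the cube. Since $|y_i-y^0_i|\le\delta\,12^{2jk}\le1/M$, the curve $y$ is $(3/M)$-equidistributed. Lemma~\ref{lem:smooth} also gives the bounds on its size and derivatives.
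\end{proof}

\subsection{Oscillation in time: transport without integrals}\label{sec:time}

Let $\Lambda\ge2d$, and let $g$ be an unnormalized density on $D$ with
\begin{equation}\label{eq:g}
g\ge1/\Lambda,\qquad \|g\|_{W^{3,\infty}}\le\Lambda .
\end{equation}
Write $\bar g=\int_Dg$. Fix the nondecreasing $C^2$ spline
\[
\theta(s)=\frac16\sum_{i=0}^3(-1)^i\binom3i(3s-i)_+^3,
\]
which equals $0$ for $s\le0$ and $1$ for $s\ge1$. The function $\zeta_j(s)=2d\,\theta'(2ds-2j+1)$ is a probability density supported on $[\frac{2j-1}{2d},\frac{2j}{2d}]$. For $x\in D$ and $y=(y_0,\dots,y_d)\in[0,1]^{d+1}$, define
\begin{equation}\label{eq:V}
V_j(x,y)=\chi(x_j)\,\zeta_j(y_0)\Big[g\big(x_{<j},\,x_jy_j,\,y_{>j}\big)-g\big(x_{<j},\,x_j+(1-x_j)y_j,\,y_{>j}\big)\Big].
\end{equation}
We claim that
\begin{equation}\label{eq:div}
\int\dv_xV(x,y)\,dy=g(x)-\bar g .
\end{equation}
Indeed, let $\mu_j(x_{\le j})=\int g(x_{\le j},y_{>j})\,dy_{>j}$, so that $\mu_d=g$ and $\mu_0=\bar g$. A substitution in $y_j$ gives
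\begin{align*}
\int V_j\,dy&=(1-x_j)\int_0^{x_j}\mu_j(x_{<j},s)\,ds-x_j\int_{x_j}^1\mu_j(x_{<j},s)\,ds\\
&=\int_0^{x_j}\mu_j(x_{<j},s)\,ds-x_j\,\mu_{j-1}(x_{<j}).
\end{align*}
The derivative in $x_j$ is $\mu_j-\mu_{j-1}$, and the sum over $j$ telescopes.

The velocity we have in mind is
\begin{equation}\label{eq:ideal}
f(x,t)=\frac{V(x,y(t))}{(1-t)g(x)+t\bar g},
\end{equation}
with $y(\cdot)$ equidistributed. Apart from the single number $\bar g$, it involves only point values of $g$. In the next proposition we allow $\bar g$ and the division to be approximated, as they must be in a network.

\begin{proposition}\label{prop:time}
Assume \eqref{eq:g}. Let $y$ be an $\eta$-equidistributed curve in $[0,1]^{d+1}$, and let $\lambda\in[1/\Lambda,\Lambda]$ satisfy $|\lambda-\bar g|\le\eta$. Let $\iota\in C^1([1/\Lambda,\Lambda])$ be such that $\nu(z)=1-z\iota(z)$ satisfies $|\nu|,|\nu'|\le\eta$. Put
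\[
g_t=(1-t)g+t\lambda,\qquad f(x,t)=\iota(g_t(x))\,V(x,y(t)).
\]
There is an absolute constant $C_1$ such that $p_f=(g/\bar g)\exp(\pm\Lambda^{C_1}\eta)$ whenever $\eta\le\Lambda^{-C_1}$.
\end{proposition}

\begin{proof}
The field is admissible, and $f$, $V$ and their first derivatives in $x$ are bounded by $\Lambda^C$. Let $\psi(x,y)=\dv_xV(x,y)-g(x)+\bar g$. By \eqref{eq:div}, the functions $\psi(x,\cdot)$ and $\partial_{x_i}\psi(x,\cdot)$ have mean zero. By \eqref{eq:g}, their Lipschitz constants are at most $\Lambda^C$. The corrector
\[
c(x,t)=\int_0^t\psi(x,y(s))\,ds
\]
therefore belongs to $C^1(\Omega)$ and satisfies $|c|,|\partial_{x_i}c|\le\Lambda^C\eta$.

Put $q=g_t-c$. Then $q\ge1/(2\Lambda)$ if $C_1$ is large enough. With $V$ evaluated at $(x,y(t))$, we have
\[
\partial_tq=\lambda-\bar g-\dv V,\qquad qf=(1-\nu(g_t))V-cf .
\]
The term $\dv V$ cancels from the residual, which is
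\begin{equation}\label{eq:r1}
r=\lambda-\bar g-\dv\big(\nu(g_t)V\big)-\dv(cf).
\end{equation}
Thus $|r/q|\le\Lambda^C\eta$, and Lemma~\ref{lem:res} gives $(q_1\circ T^f)\,p_f=q_0\exp(\pm\Lambda^C\eta)$. It remains to note that $q_0=g$ and $q_1=\lambda-c(\cdot,1)=\bar g\exp(\pm\Lambda^C\eta)$.
\end{proof}

The bounds on $f$ and $\nabla_xf$ above do not depend on the curve, so only the time dependence becomes rapid as $\eta\to0$. The curves of Lemma~\ref{lem:curve} have speed exponential in $d$. The following observation is not needed later. It shows that polynomial speed suffices if the error is measured in total variation.

\begin{proposition}\label{prop:random}
Assume \eqref{eq:g}. Let $y_i(t)=\tau((\vartheta_i+t\omega_i)\bmod1)$, where $\tau$ is the tent map, $\vartheta$ is uniform on $[0,1]^{d+1}$, and $\omega\sim\mathcal N(0,N^2I)$ is independent of $\vartheta$. Then the field \eqref{eq:ideal} satisfies $\E\|p_f-g/\bar g\|_{L^1}\le\Lambda^CN^{-1/2}$.
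\end{proposition}

\begin{proof}
For a continuous periodic function $\varphi$ of mean zero, Parseval's identity gives
\[
\E\Big|\int_0^t\varphi(\vartheta+s\omega)\,ds\Big|^2=\sum_{k\ne0}|\hat\varphi_k|^2\int_0^t\!\!\int_0^te^{-2\pi^2N^2|k|^2(s-s')^2}ds\,ds'\le\frac{\|\varphi\|_{L^2}^2}N .
\]
Since $\tau$ preserves Lebesgue measure, the corrector in the preceding proof satisfies $\E|c|,\E|\partial_{x_i}c|\le\Lambda^CN^{-1/2}$ at every point. Here \eqref{eq:r1} reads $r=-\dv(cf)$. The first part of Lemma~\ref{lem:res} gives $\|\bar gp_f-g\|_{L^1}\le\|c(\cdot,1)\|_{L^1}+\|r\|_{L^1}$. Take expectations.
\end{proof}

\subsection{Oscillation in space: latent variables}\label{sec:space}

Let $m\ge1$ and $W\in C^1([0,1]^{d+m})$, with $|W|\le A$ for some $A\ge1$. Let $K\ge2A$ and $\Lambda\ge\max\{e^A,d+m,\|W\|_{W^{1,\infty}}\}$. Define
\[
Q_t(x,\xi)=\Big(1+\frac{tW(x,\xi)}K\Big)^{-K},\qquad \bar Q_t(x)=\int Q_t(x,\xi)\,d\xi .
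\]
Thus $Q_t$ is a substitute for $e^{-tW}$ whose reciprocal is a power of $1+tW/K$. For a curve $\xi(\cdot)$ in $[0,1]^m$, let
\[
\tilde Q_t(x)=Q_t(x,\xi(x_1)).
\]
The function $\tilde Q_1$ has no latent variable. For an equidistributed curve it is close to $\bar Q_1$ in the weak sense, but it oscillates, and it is in general far from $\bar Q_1$ in total variation. The next result connects the two by an explicit flow.

\begin{proposition}\label{prop:space}
Let $\xi(\cdot)$ be an $\ell^4$-equidistributed $C^1$ curve, let $e_1$ be the first coordinate vector, and put
\[
f(x,t)=\frac{\ell\,\chi(x_1)}{\tilde Q_t(x)}\,e_1,\qquad E=\{x\in D:\chi(x_1)<\ell\}.
\]
There is an absolute constant $C_2$ such that, for $0<\ell\le\Lambda^{-C_2}$,
\[
\Big|\log\frac{(T^f)^\sharp\tilde Q_1}{\bar Q_1}\Big|\le\Lambda^{C_2}\ell+8A\,\mathbf 1_E\qquad\text{on }D .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The corrector.} Since $|tW/K|\le1/2$, we have $|\partial_t\log Q_t|\le2A$. Hence $e^{-2A}\le Q_t\le e^{2A}$ and $|\partial_t\log\bar Q_t|\le2A$. Put $a(x,t)=\bar Q_1(x)/\bar Q_t(x)$. The first three derivatives of $s\mapsto K\log(1+s/K)$ are bounded by an absolute constant on $|s|\le K/2$. So for $i=0,1,2$, the functions $\partial_t^iQ_t$ and $\partial_t^ia$ and their first derivatives in $(x,\xi)$ are bounded by $\Lambda^C$.

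Let $\psi(x,t,\xi)=\partial_t(aQ_t)$. Because $\int aQ_t\,d\xi=\bar Q_1$ does not depend on $t$, both $\psi$ and $\partial_t\psi$ have mean zero in $\xi$. The bounds on the logarithmic derivatives give
\begin{equation}\label{eq:psi}
|\psi|\le4A\,aQ_t .
\end{equation}
Write $\tilde\psi(x,t)=\psi(x,t,\xi(x_1))$ and $\chi=\chi(x_1)$, and define
\[
\Psi(x,t)=\int_0^{x_1}\tilde\psi(s,x_{>1},t)\,ds,\qquad c=\frac{\Psi}{\ell(\chi+\ell^2)} .
\]
By equidistribution, $|\Psi|,|\partial_t\Psi|\le\Lambda^C\ell^4$. Hence $|c|,|\partial_tc|\le\Lambda^C\ell$. In particular, $|c|\le a/2$ if $C_2$ is large enough.

\textbf{Step 2: The residual.} Put $q=\tilde Q_t\,(a-c)$, a positive $C^1$ function. The oscillating factor cancels from the flux:
\[
qf=\Big(\ell\chi a-\frac{\chi}{\chi+\ell^2}\Psi\Big)e_1,\qquad \partial_tq=\tilde\psi-\partial_t(\tilde Q_tc).
\]
Since $\partial_{x_1}\Psi=\tilde\psi$, the residual is
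\[
r=\frac{\ell^2}{\chi+\ell^2}\,\tilde\psi+\ell\,\partial_{x_1}(\chi a)-\frac{\ell^2\chi'}{(\chi+\ell^2)^2}\,\Psi-\partial_t(\tilde Q_tc).
\]
No derivative of the curve appears. Each of the last three terms is at most $\Lambda^C\ell$ in modulus. Using \eqref{eq:psi} for the first term, we get
\begin{equation}\label{eq:r2}
\Big|\frac rq\Big|\le8A\,\frac{\ell^2}{\chi+\ell^2}+\Lambda^C\ell .
\end{equation}

\textbf{Step 3: Integration along trajectories.} The first term in \eqref{eq:r2} never exceeds $8A$. Along a trajectory, $|\frac d{dt}\chi(X_1^f)|\le\ell e^{2A}\chi(X^f_1)$, and $\ell e^{2A}\le\log2$ for large $C_2$. A trajectory that starts outside $E$ therefore keeps $\chi\ge\ell/2$, and on it the first term is at most $16A\ell$. Lemma~\ref{lem:res} now gives
\[
\big|\log\big((T^f)^\sharp q_1/q_0\big)\big|\le\Lambda^C\ell+8A\mathbf 1_E .
\]
Finally, $Q_0=1$ and $a(\cdot,1)=1$. So $q_0=\bar Q_1\exp(\pm\Lambda^C\ell)$ and $q_1=\tilde Q_1\exp(\pm\Lambda^C\ell)$.
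\end{proof}

\subsection{Proof of Theorem \ref{thm:rep}}

Let $\eps'=\eps/14$ and $A'=A+1$. Note that $d+m\le S\le2^b\le e^\kappa$.

\textbf{Step 1: Smoothing the energy.} Lemma~\ref{lem:smooth}, with $R=4^b$ and a suitable $\delta\ge e^{-C\kappa}$, gives a ReLU$^2$ network $W$ of size at most $C(S+\kappa)$ such that, on the cube,
\[
|W-U|\le\eps',\qquad |W|\le A',\qquad \|W\|_{W^{3,\infty}}\le e^{C\kappa}.
\]
Let $K$ be the least power of two with $K\ge A'^2/\eps'$. Since $|\log(1+z)-z|\le z^2$ for $|z|\le1/2$,
\begin{equation}\label{eq:exp}
(1+W/K)^{-K}=e^{-W}e^{\pm\eps'},\qquad (1-W/K)^K=e^{-W}e^{\pm\eps'}.
\end{equation}

\textbf{Step 2: The first field.} This step is omitted if $m=0$. Apply Proposition~\ref{prop:space} with $A'$ in place of $A$ and $\Lambda=e^{C\kappa}$. Choose a power of two $\ell\ge e^{-C\kappa}$ such that
\[
\Lambda^{C_2}\ell\le\eps',\qquad 4\ell\,e^{10A'}\le\eps',
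\]
and take $\xi(\cdot)$ from Lemma~\ref{lem:curve} with $\eta=\ell^4$. This curve has size at most $Cm\kappa$, and $\|\xi\|_{W^{3,\infty}}\le e^{Cm\kappa}$. Let $\tilde W(x)=W(x,\xi(x_1))$. The resulting field $f^{\rm I}$ has the form \eqref{eq:ansatz} with
\[
F^{\rm I}(x,t)=\ell\,\big(1+t\tilde W(x)/K\big)^Ke_1 .
\]
This is a ReLU$^2$ network of size at most $C(S+(m+1)\kappa)$. It satisfies
\begin{equation}\label{eq:I}
(T^{f^{\rm I}})^\sharp\tilde Q_1=\bar Q_1\exp\big(\pm(\eps'+8A'\mathbf 1_E)\big).
\end{equation}

\textbf{Step 3: The second field.} Let $g=(1-\tilde W/K)^K$, where $\tilde W=W$ if $m=0$. This is a network of size at most $C(S+(m+1)\kappa)$. By the chain rule, it satisfies \eqref{eq:g} for a new value $\Lambda\le e^{C(m+1)\kappa}$, which we take to be a power of two. Put $\eta=\eps'\Lambda^{-C_1}$, so that $\log(1/\eta)\le C(m+1)\kappa$.

Take $y(\cdot)$ from Lemma~\ref{lem:curve}; its size is at most $Cd(m+1)\kappa$. Take for $\lambda\in[1/\Lambda,\Lambda]$ a binary truncation of $\bar g$ with error at most $\eta$. For the reciprocal, take
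\[
\iota(z)=\frac1\Lambda\prod_{i=0}^{k-1}\big(1+(1-z/\Lambda)^{2^i}\big),\qquad\text{so that}\qquad \nu(z)=(1-z/\Lambda)^{2^k}.
\]
On $[1/\Lambda,\Lambda]$ we have $|\nu|,|\nu'|\le2^k\exp(-(2^k-1)/\Lambda^2)\le8\Lambda^42^{-k}$. This is at most $\eta$ for some $k\le C(m+1)\kappa$. Thus $\lambda$ and $\iota$ are computed by elementary networks of size at most $C(m+1)\kappa$. Proposition~\ref{prop:time} gives a field $f^{\rm II}$ with
\begin{equation}\label{eq:II}
p_{f^{\rm II}}=(g/\bar g)\,e^{\pm\eps'}.
\end{equation}

Formula \eqref{eq:V} appears to need $2d$ copies of $g$, but two suffice. Let $\alpha_i=\theta(2dy_0-2i)$ for $0\le i\le d$. On the support of $\zeta_j$ we have $\alpha_i=1$ for $i<j$ and $\alpha_i=0$ for $i\ge j$. Define $z^\pm\in\R^d$ by
\begin{align*}
z_i^-&=\alpha_ix_i+(\alpha_{i-1}-\alpha_i)\,x_iy_i+(1-\alpha_{i-1})y_i,\\
z_i^+&=\alpha_ix_i+(\alpha_{i-1}-\alpha_i)\big(x_i+(1-x_i)y_i\big)+(1-\alpha_{i-1})y_i .
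\end{align*}
Then $f^{\rm II}$ has the form \eqref{eq:ansatz} with
\[
F_j^{\rm II}(x,t)=\zeta_j(y_0)\,\big(g(z^-)-g(z^+)\big)\,\iota(g_t(x)),\qquad y=y(t).
\]
This uses three copies of $g$, one copy each of $y$, $\iota$ and $\lambda$, and $O(d)$ further nodes and edges.

\textbf{Step 4: Conclusion.} If $m=0$, take $F=F^{\rm II}$. Here $g=e^{-U}e^{\pm2\eps'}$, so \eqref{eq:II} gives $p_f=p_Ue^{\pm5\eps'}$. This implies $R_2(p_U,p_f)\le\eps$.

If $m\ge1$, run the two flows one after the other by setting
\[
F(x,t)=2\theta'(2t)\,F^{\rm I}\big(x,\theta(2t)\big)+2\theta'(2t-1)\,F^{\rm II}\big(x,\theta(2t-1)\big).
\]
Then $T^f=T^{f^{\rm II}}\circ T^{f^{\rm I}}$, so $p_f=(T^{f^{\rm I}})^\sharp p_{f^{\rm II}}$. By \eqref{eq:exp}, $g=\tilde Q_1e^{\pm2\eps'}$ and $\bar Q_1=e^{\pm2\eps'}\int e^{-U}d\xi$. Pullback preserves pointwise inequalities. Therefore \eqref{eq:I} and \eqref{eq:II} give, for some constant $\mu>0$,
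\[
p_f=\mu\,p_U\exp\big(\pm(6\eps'+8A'\mathbf 1_E)\big).
\]
The set $E$ has volume at most $4\ell$, and $p_U\le e^{2A}$. By the choice of $\ell$, $\int p_U\exp(8A'\mathbf 1_E)\le e^{\eps'}$. Integrating the upper bound for $p_f$ gives $1\le\mu e^{7\eps'}$. The lower bound then gives
\[
\int p_U^2/p_f\le\mu^{-1}e^{7\eps'}\le e^{14\eps'}=e^\eps .
\]

In both cases $F$ has size at most $C(S+d(m+1)\kappa)\le C4^b\kappa$. Its parameters are elementary, or are parameters of $U$, or are integers of modulus at most $2d$. So it has precision $C(b+\log\kappa)$.\hfill\qedsymbol

\section{Statistical convergence rates}\label{sec:rates}

We now apply Theorem~\ref{thm:oracle} to several classes of energies $G$. The estimator is always \eqref{eq:mle}, and it uses no knowledge of the class.

Let $\Delta=U-G$, and let $\E_G$ denote expectation under the joint density of $(x,\xi)$ proportional to $e^{-G}$. Marginalization does not increase relative entropy. Together with Hoeffding's lemma, this gives
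\begin{equation}\label{eq:kl}
\KL(p_G,p_U)\le\E_G\Delta+\log\E_Ge^{-\Delta}\le\tfrac12\|\Delta\|_\infty^2 .
\end{equation}

\subsection{Compositional energies}

For $\beta>0$, the $C^\beta$ norm is the maximum of the $W^{\lceil\beta\rceil-1,\infty}$ norm and of the H\"older constants, with exponent $\beta-\lceil\beta\rceil+1$, of the derivatives of order $\lceil\beta\rceil-1$. Following \cite{SH20}, let $\mathcal G$ be the class of functions
\begin{equation}\label{eq:comp}
G=G_q\circ\dots\circ G_0 .
\end{equation}
Here $G_i:[0,1]^{d_i}\to[0,1]^{d_{i+1}}$ for $i<q$, the map $G_q:[0,1]^{d_q}\to\R$ is scalar, and $d_0=d+m$. Each component of $G_i$ depends on at most $t_i\ge1$ coordinates and has $C^{\beta_i}$ norm at most $M$, where $M\ge1$. Put
\[
\beta_i^*=\beta_i\prod_{l>i}\min(\beta_l,1),\qquad \phi_n=\max_{0\le i\le q}n^{-2\beta_i^*/(2\beta_i^*+t_i)} .
\]
In this subsection, constants may depend on the parameters of $\mathcal G$.

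\begin{theorem}\label{thm:comp}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $p_0=p_G$ with $G\in\mathcal G$, then $\E\,h^2(\hat p,p_0)\le C\phi_n$.
\item[(ii)] The same bound holds if $p_0(x)\propto\int G(x,\xi)^2d\xi$ with $G\in\mathcal G$ and $\|G\|_{L^2}\ge1/M$.
\item[(iii)] Suppose that the maximum defining $\phi_n$ is attained at an index $i$ with $t_i\le\min(d,d_1,\dots,d_i)$. Then there is $c>0$ such that every estimator $\tilde p$ satisfies $\sup_{G\in\mathcal G}\E\,h^2(\tilde p,p_G)\ge c\,\phi_n$, where the data are drawn from $p_G$.
\end{enumerate}
\end{theorem}

The upper bounds rest on the following lemma, proved in Appendix~\ref{app:approx}. The factor $1/\log n$ in the size pays for the precision.

\begin{lemma}\label{lem:comp}
For $G\in\mathcal G$ and $n\ge2$ there is a ReLU network $\tilde G$ with $\|\tilde G-G\|_\infty^2\le C\phi_n$. It has size at most $Cn\phi_n/\log n$, precision at most $C\log n$, and depth at most $C(\log n)^C$.
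\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:comp}(i)]
Use $U=\tilde G$ in Theorem~\ref{thm:oracle}. By \eqref{eq:kl}, the first term is at most $C\phi_n$. We have $\kappa\le C(\log n)^C$ and $b+\log\kappa\le C\log n$. The second term is therefore at most $C\phi_n+C(\log n)^C/n$. This is at most $C\phi_n$, because $n\phi_n$ is a positive power of $n$.
\end{proof}

Parts (ii) and (iii) are proved in Appendix~\ref{app:rates}.

\begin{remark}[Examples]
Suppose that $G$ is a sum of $C^\beta$ potentials, each depending on at most $s\le d$ of the $d+m$ variables. Then $p_G$ is the visible marginal of a Markov random field. After rescaling, $G$ has the form \eqref{eq:comp} with $q=1$ and $G_1$ affine, so $\beta_1$ can be taken as large as we wish. The minimax rate is $n^{-2\beta/(2\beta+s)}$, and $\hat p$ attains it. When nodes are hidden, $p_G$ need not factorize at all. Taking $q=m=0$ and $t_0=d$ gives the rate $n^{-2k/(2k+d)}$ on the $C^k$ class of \cite{MRWZ24}. The densities in part (ii) may vanish on open sets.
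\end{remark}

\subsection{Barron energies}

The constant in Theorem~\ref{thm:oracle} is absolute, so the theorem remains informative when $d$ grows with $n$. We call $G$ a \emph{Barron function of norm at most $R$} if
\begin{equation}\label{eq:barron}
G(z)=R\,\E\big[a\,(\omega\cdot z+c)_+\big]
\end{equation}
for a random triple with $|a|\le1$ and $\|\omega\|_1+|c|\le1$. The proof below uses the sampling argument of Maurey and Barron \cite{Ba93}.

\begin{theorem}\label{thm:barron}
Let $p_0=p_G$, where $G$ is a Barron function on $[0,1]^{d+m}$ of norm at most $R$, with $R\ge1$. Let $n\ge3$ and $\lambda_n=\log(nR(d+m))$. Then, with an absolute constant $C$,
\[
\E\,h^2(\hat p,p_0)\le CR\sqrt{\frac{(d+m)\lambda_n}n}+C\,\frac{d(m+1)(R+\lambda_n)\lambda_n}n .
\]
\end{theorem}

\begin{proof}
Let $U$ be obtained from \eqref{eq:barron} by replacing the expectation with an average of $N$ independent draws. At each point of the cube, $\Delta=U-G$ has mean zero over the draws, and Hoeffding's lemma gives $\E e^{-\Delta}\le e^{R^2/(2N)}$. Average the first inequality of \eqref{eq:kl} over the draws and use Jensen's inequality. This shows that some realization has $\KL(p_G,p_U)\le R^2/(2N)$.

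This network has $S\le CN(d+m)$, $L=2$ and $|U|\le R$. Choose $N=\lceil R\sqrt{n/((d+m)\lambda_n)}\rceil$. By Remark~\ref{rem:real}, we may apply \eqref{eq:oracle} with $b\le C\lambda_n$ and $\kappa\le C(R+\lambda_n)$.
\end{proof}

\subsection{Unbounded domains}\label{sec:Rd}

Let $\gamma$ be the standard Gaussian density on $\R^d$, and let $\Phi$ be the normal distribution function, applied coordinatewise. An admissible $f$ induces the bounded field
\[
f^\Phi_j(z,t)=\frac{\chi(\Phi(z_j))}{\Phi'(z_j)}\,F_j(\Phi(z),t),\qquad z\in\R^d .
\]
This is a neural ODE with fixed coordinatewise input and output layers. Its flow is conjugate to that of $f$, and it pulls $\gamma$ back to $\gamma\cdot(p_f\circ\Phi)$. Maximizing its penalized likelihood is the same as solving \eqref{eq:mle} for the data $\Phi(Z_i)$. In this subsection, $\hat p$ denotes the resulting density on $\R^d$. For $\varrho\in\mathbb N$, let $[z]_\varrho$ be the projection of $z$ onto $[-\varrho,\varrho]^d$.

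\begin{theorem}\label{thm:Rd}
Let $p_0$ be any probability density on $\R^d$, and let $n\ge3$.
\begin{enumerate}
\item[(i)] Let $U$ be a ReLU network of size $S$, depth $L$ and precision $b$, with $|U|\le A$ on $[-\varrho,\varrho]^d\times[0,1]^m$. Let $p(z)\propto\gamma(z)\int e^{-U([z]_\varrho,\xi)}d\xi$ and $\kappa=Lb+A+\varrho+\log n$. Then, with an absolute constant $C$,
\[
\E\,h^2(\hat p,p_0)\le2\,\KL(p_0,p)+C\,\frac{\big(S+d(m+1)\kappa^C\big)(b+\log\kappa)}n .
\]
\item[(ii)] Let $p_0\propto\gamma e^{-G}$, where $G$ has the form \eqref{eq:comp} with $m=0$, except that $G_0$ is defined and satisfies its H\"older bounds on all of $\R^d$. Then $\E\,h^2(\hat p,p_0)\le C\phi_n(\log n)^C$, with $C$ depending on the parameters of the class.
\item[(iii)] Let $p_0\propto\gamma e^{-G}$, where $G$ is a Barron function on $\R^d$ of norm at most $R$, with $R\ge1$. Then $\E\,h^2(\hat p,p_0)\le(R+\log(nd))^C\sqrt{d/n}$, with an absolute constant $C$.
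\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rates}. Part (iii) concerns the Barron targets studied for diffusion models in \cite{CL24}. For neural ODEs and fixed $R$, it gives total variation accuracy $\eps$ from $d\eps^{-4}$ samples, up to logarithmic factors.

\section{Discussion and future work}\label{sec:discussion}

Requiring a density to come from an invertible flow, with a normalized likelihood and a direct sampler, costs almost nothing statistically. Up to the overhead in Theorem~\ref{thm:rep}, a neural ODE of comparable size does what a neural energy function does, with or without latent variables. Three questions remain.

The first concerns computation. The integrals have moved from the network into the ODE solver, and the fields in Theorem~\ref{thm:rep} may oscillate at frequency $\exp(Cd(m+1)\kappa)$. Proposition~\ref{prop:random} gives polynomial frequencies when there are no latent variables and the energy is smooth and bounded. It would be useful to know the general trade-off between network size and the number of solver steps. We also give no algorithm for finding the maximizer in \eqref{eq:mle}.

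The second concerns the weights. Finite precision lets us count flows without controlling their sensitivity to the parameters. With real weights some stability condition must replace this count. The uniform space-time bounds of \cite{MRWZ24} exclude our fields, and we do not know the weakest condition that would serve.

The third concerns other training objectives. The likelihood depends only on the terminal density, so it may select any velocity field that generates that density. Our proof relies on this freedom. Flow matching and score matching prescribe the field, and our argument does not decide whether they satisfy an analogue of Theorem~\ref{thm:oracle}.

\appendix

\section{Proof of Lemma \ref{lem:smooth}}\label{app:smooth}

We argue by induction on the depth $l$ of a unit. The claims hold for the inputs, which have depth zero. Identity units satisfy the estimates below as well.

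Since $\sigma_\delta$ is $1$-Lipschitz and within $\delta$ of $z_+$, the error at depth $l$ is at most $R\,\delta(2R)^{l-1}+\delta\le\delta(2R)^l$.

For the derivatives, put $H=(2R)^{l-1}$. By the induction hypothesis, the argument of the activation has derivatives of order $j$ bounded by $R\delta^{1-j}H^j$. By the chain rule, the derivatives of the unit of orders one, two and three are bounded by
\[
RH,\qquad \delta^{-1}(R^2+R)H^2,\qquad \delta^{-2}(R^3+3R^2+R)H^3 .
\]
The bound of order $j$ is at most $\delta^{1-j}(2RH)^j$, as required. Third derivatives are weak derivatives, and the computation is justified by mollifying $\sigma_\delta$.

Finally, compute the constants $\delta$ and $\delta^{-2}$ once, with size $O(k)$. Replace each ReLU unit by an identity unit with the same parameters, followed by an elementary network of constant size that evaluates \eqref{eq:sigma}.\hfill\qedsymbol

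\section{Neural network approximation with few bits}\label{app:approx}

This appendix combines known devices: coding by Taylor corrections \cite{KT59,YZ20}, table lookup in the manner of Lupanov \cite{Lu58}, bit extraction \cite{BMM98}, and medians of shifted approximants \cite{LSYZ21}. We give proofs because we need the total number of bits up to a constant factor.

A Boolean circuit is a ReLU network of comparable size, since negation is $1-u$ and conjunction is $(u+v-1)_+$. A binary numeral is converted to its value by Horner's scheme. Any polynomial-time computation on binary numerals is therefore carried out by an elementary ReLU network of polynomial size. The next lemma passes from digits to real inputs.

\begin{lemma}\label{lem:digits}
Let $\psi:[0,1]^k\to\R$ satisfy $|\psi(x)-\psi(x')|\le\eps$ whenever $\|x-x'\|_\infty\le2^{1-J}$. Suppose that a ReLU network $N$, given the binary digits of any $x'\in2^{-J}\{0,\dots,2^J-1\}^k$, returns $\psi(x')$ up to an error $\eps$. Then some ReLU network approximates $\psi$ uniformly within $2\eps$. It consists of $2k+1$ parallel copies of $N$ and $O_k(J^2)$ further nodes and edges, whose parameters lie in a finite set of rationals depending only on $k$.
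\end{lemma}

\begin{proof}
Let $v=1/(2k+1)$. Call $s\in[0,1)$ \emph{good} if the fractional part of $2^Js$ is at most $1-v$. A good $s$ does not lie in $(\frac12-v2^{-J},\frac12)$. Its first digit $u$ is therefore obtained by clipping $1+(s-\frac12)2^J/v$ to $[0,1]$. Repeating this with $2s-u$ and $J-1$ yields all $J$ digits. Multiplications by powers of two are done by chains of units.

The points $x^{(i)}=(1-2^{-J})x+iv2^{-J}(1,\dots,1)$, for $0\le i\le2k$, lie in $[0,1)^k$ and within $2^{-J}$ of $x$. Each coordinate fails to be good for at most one $i$. Apply digit extraction and $N$ to each point. At least $k+1$ of the $2k+1$ results are within $2\eps$ of $\psi(x)$, so their median is too. The median is computed from a bounded number of maxima and minima.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $M,J\in\mathbb N$ and $\|\psi\|_{C^\beta([0,1]^k)}\le M$. Some ReLU network approximates $\psi$ uniformly within $CM2^{-J\beta}$, and has size at most $C2^{Jk}/J$, depth at most $CJ^C$, and precision at most $C(J+\log M)$. Here $C=C(k,\beta)$.
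\end{lemma}

\begin{proof}
By scaling the output, we may assume $M=1$.

\textbf{Step 1: Coding.} For a dyadic cube $Q$ of side $2^{-j}$, with $0\le j\le J$, let $x_Q$ be its lower corner. Let $P_Q$ be the Taylor polynomial of $\psi$ at $x_Q$ of degree $\lceil\beta\rceil-1$. Define recursively
\[
\tilde P_Q=\tilde P_{Q'}+2^{-\lfloor j\beta\rfloor}R_Q ,
\]
where $Q'$ is the parent of $Q$, and $\tilde P_{Q'}=0$ if $j=0$. The polynomial $R_Q$ is obtained by writing $2^{\lfloor j\beta\rfloor}(P_Q-\tilde P_{Q'})$ in the variable $2^j(x-x_Q)$ and rounding its coefficients to integers.

The difference $\tilde P_Q-P_Q$ consists only of the last rounding error. Hence $|\tilde P_Q-\psi|\le C2^{-j\beta}$ on $Q$. Applying this to $Q'$ gives $|P_Q-\tilde P_{Q'}|\le C2^{-j\beta}$ on $Q$. By equivalence of norms on polynomials, the coefficients of $R_Q$ are integers of modulus at most $C$. The polynomials $R_Q$ of level $j$ are thus described by $O(1)$ Boolean functions of the $jk$ digits that specify $Q$.

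\textbf{Step 2: Tables.} Consider a Boolean function of $l\le Jk$ bits, and let $l'=\min(l,\lceil\log_2J\rceil)$. A binary tree of $O(2^{l-l'})$ conjunctions computes the indicators of all values of the first $l-l'$ bits. A weighted sum of these indicators gives an integer whose $2^{l'}\le2J$ digits list the function values for all choices of the remaining bits. These digits are extracted one at a time, since the leading digit of an $i$-digit integer $u\ge0$ is $(u-2^{i-1}+1)_+-(u-2^{i-1})_+$. A further $O(J)$ gates select the required digit. In total the size is $O(2^l/J+J)$, and the depth and precision are $O(J)$.

\textbf{Step 3: Evaluation.} Let $J'=\lceil J\max(1,\beta)\rceil$. Given a point $x'$ with $J'$ digits per coordinate, look up $R_Q$ in parallel for the $J+1$ cubes containing $x'$. The value $\tilde P_Q(x')$ for the smallest of these cubes is then computed exactly by a circuit of size $O(J^C)$. The total size is
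\[
O\Big(\sum_{j\le J}2^{jk}/J+J^C\Big)=O(2^{Jk}/J).
\]
The function $\psi$ varies by $O(2^{-J\beta})$ over distances $2^{1-J'}$, so Lemma~\ref{lem:digits} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
We may assume that $M$ is an integer. Apply Lemma~\ref{lem:holder} to each component of $G_i$, with $J_i=\lceil(\log_2n)/(2\beta_i^*+t_i)\rceil$. Clip the outputs to $[0,1]$ if $i<q$, and to $[-M,M]$ if $i=q$. Let $\tilde G$ be the composition of the resulting networks.

The map $G_q\circ\dots\circ G_{i+1}$ is H\"older continuous with exponent $\beta_i^*/\beta_i$. Replacing the layers one at a time, starting from the innermost, gives
\[
\|\tilde G-G\|_\infty\le C\sum_i2^{-J_i\beta_i^*}\le C\sqrt{\phi_n}.
\]
The remaining bounds follow from $2^{J_it_i}\le Cn\phi_n$ and $J_i\asymp\log n$.
\end{proof}

\section{Remaining proofs for Section \ref{sec:rates}}\label{app:rates}

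\begin{proof}[Proof of Theorem \ref{thm:comp}(ii)]
Take $\tilde G$ from Lemma~\ref{lem:comp}, and a power of two $\eps\asymp\sqrt{\phi_n}$ with $\|\tilde G-G\|_\infty\le\eps$. Put $H=(\tilde G^2+\eps^2)^{1/2}$. Then $\big||G|-H\big|\le2\eps$ and $G^2\le2H^2$. The joint densities $\pi\propto G^2$ and $\tilde\pi\propto H^2$ therefore satisfy $h(\pi,\tilde\pi)\le C\eps$ and $\pi/\tilde\pi\le C$. Consequently,
\[
\KL(\pi,\tilde\pi)\le\int\frac{(\pi-\tilde\pi)^2}{\tilde\pi}=\int\big(\sqrt\pi-\sqrt{\tilde\pi}\big)^2\big(1+\sqrt{\pi/\tilde\pi}\big)^2\le C\phi_n .
\]
The function $s\mapsto-\log(s^2+\eps^2)$ has Lipschitz constant $1/\eps$. On the range of $\tilde G$ it can be evaluated to accuracy $1/(2n)$ in time polynomial in $\log n$. By Lemma~\ref{lem:digits}, a network of size $O((\log n)^C)$ approximates it there within $1/n$.

Let $U$ be the composition of this network with $\tilde G$. Then $|U+\log H^2|\le1/n$. Hence $\KL(p_0,p_U)\le C\phi_n+2/n$ and $|U|\le C\log n$. We conclude as in part (i).
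\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}(iii)]
We use the hypotheses constructed in \cite{SH20}. Write $t=t_i$, $\beta^*=\beta_i^*$ and $B=\beta^*/\beta_i$. Let $\varphi\ge0$ be a sufficiently small nonzero smooth function supported in $(0,1)^t$.

For $l<i$, let $G_l$ copy the first $t$ coordinates. For $l>i$, let the first component of $G_l(u)$ be $u_1^{\min(\beta_l,1)}$. Let the first component of $G_i(u)$ be $N^{-\beta_i}\sum_k\omega_k\varphi(Nu_{\le t}-k)$, where $k$ ranges over $\{0,\dots,N-1\}^t$ and $\omega_k\in\{0,1\}$. All other components are zero. Since the bumps have disjoint supports, this gives
\[
G_\omega(x,\xi)=N^{-\beta^*}\sum_k\omega_k\,\varphi^B(Nx_{\le t}-k)\in\mathcal G .
\]
For $N^t\ge8$, the Varshamov--Gilbert bound \cite[Lemma~2.9]{Ts09} provides at least $2^{N^t/8}$ vectors $\omega$ at mutual Hamming distance at least $N^t/8$. The densities $p_{G_\omega}$ are uniformly bounded above and below. So for two distinct such vectors,
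\[
h^2(p_{G_\omega},p_{G_{\omega'}})\ge c\int\Big(\log\frac{p_{G_\omega}}{p_{G_{\omega'}}}\Big)^2\ge c\operatorname{Var}(G_\omega-G_{\omega'})\ge\frac c8N^{-2\beta^*}\operatorname{Var}(\varphi^B),
\]
where the variances refer to the uniform distribution. By \eqref{eq:kl}, the relative entropy between the corresponding $n$-fold product measures is at most $CnN^{-2\beta^*}$. Take $N=\lceil C'n^{1/(2\beta^*+t)}\rceil$ with $C'$ large. Then Fano's inequality shows that every test between these hypotheses has worst-case error probability at least $1/2$. The minimax risk is therefore at least a constant times $N^{-2\beta^*}\asymp\phi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rd}]
(i) The function $s\mapsto[\Phi^{-1}(s)]_\varrho$ on $[0,1]$ has Lipschitz constant $\sqrt{2\pi}\,e^{\varrho^2/2}$. By bisection and the power series of $\Phi$, it can be evaluated to $k$ digits in time polynomial in $k$, $\varrho$ and the input length. The network $U$ has Lipschitz constant at most $4^{bL}$.

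Apply Lemma~\ref{lem:digits} to each coordinate and compose with $U$. This gives a ReLU network on $[0,1]^{d+m}$ that is within $1/n$ of $U([\Phi^{-1}(x)]_\varrho,\xi)$. It has size at most $S+d\kappa^C$, depth at most $\kappa^C$, and precision at most $C(b+\log\kappa)$. Hellinger distance and relative entropy are invariant under $\Phi$. The claim follows from Theorem~\ref{thm:oracle} for the data $\Phi(Z_i)$.

(ii) Take $\varrho=\lceil\sqrt{2\log n}\rceil$. Since $G$ is bounded, $p_0$ has mass at most $C/n$ outside $[-\varrho,\varrho]^d$. Rescaling this cube to $D$ multiplies the H\"older norms of $G_0$ by at most $(2\varrho)^{\beta_0}$. The proof of Lemma~\ref{lem:comp} thus gives a network $U$ with the same complexity bounds, with $|U|\le C$, and with error at most $C\varrho^{\beta_0}\sqrt{\phi_n}$ on $[-\varrho,\varrho]^d$.

Let $\Delta=U([\cdot]_\varrho)-G$, and let $\E_0$ denote expectation under $p_0$. Since $\Delta$ is uniformly bounded,
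\[
\KL(p_0,p)=\E_0\Delta+\log\E_0e^{-\Delta}\le\E_0[\Delta+e^{-\Delta}-1]\le C\,\E_0\Delta^2\le C\phi_n(\log n)^C .
\]
Now apply (i).

(iii) Let $\varrho\ge2R$ and $\Delta_0=G([\cdot]_\varrho)-G$. We have
\[
|G(z)|\le R\max(1,\|z\|_\infty),\qquad |\Delta_0(z)|\le R\|z\|_\infty\mathbf 1\{\|z\|_\infty>\varrho\}.
\]
Also, $\E_\gamma e^{s\|z\|_\infty}\le2de^{s^2/2}$ for $s\ge0$, and $1/\E_\gamma e^{-G}\le\E_\gamma e^G\le2de^{2R^2}$. Using $u+e^{-u}-1\le e^{|u|}$ and a Chernoff bound, we obtain
\[
\E_0\Delta_0+\log\E_0e^{-\Delta_0}\le2de^{2R^2}\,\E_\gamma\big[e^{2R\|z\|_\infty}\mathbf 1\{\|z\|_\infty>\varrho\}\big]\le4d^2e^{2R^2+2R\varrho-\varrho^2/2}.
\]
This is at most $1/n$ for $\varrho=\lceil C(R+\log(nd))\rceil$.

Sample $U$ with $N=\lceil\sqrt{n/d}\rceil$ neurons, as in the proof of Theorem~\ref{thm:barron}. On $[-\varrho,\varrho]^d$ each sampled term is bounded by $R\varrho$. The same averaging argument gives a realization with
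\[
\KL(p_0,p)\le\frac1n+\frac{R^2\varrho^2}{2N}.
\]
After rounding the weights, (i) applies with $S\le CNd$ and $b,\kappa\le(R+\log(nd))^C$. It bounds the risk by $(R+\log(nd))^C(\sqrt{d/n}+d/n)$. The term $d/n$ can be dropped because $h^2\le2$.
\end{proof}

\end{document}
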